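\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Gap}{\operatorname{Gap}_{\mathrm{R}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\1}{\mathbf 1}
\newcommand{\df}{\mathrm{d}}

\title{\bf A short proof of a spectral gap for randomized-step MALA,
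without logarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a density $\pi\propto e^{-U}$ on $\R^d$ whose potential is
$m$-strongly convex and has an $L$-Lipschitz gradient, and put $\kappa=L/m$.
Qin (2026) bounded from below the right spectral gap of the
Metropolis-adjusted Langevin algorithm (MALA) when every step size is drawn
afresh from $\operatorname{Unif}(0,H)$. We give a short proof of that theorem,
in the stronger form
\[
\Gap\geq2^{-30}\,\frac mH\min\left\{H,\frac1{L\sqrt d}\right\}^2
\qquad\text{for all }H>0 .
\]
At $H=1/(L\sqrt d)$ the right side is of order $1/(\kappa\sqrt d)$, so the
logarithmic loss in the original bound disappears. The proof conditions on a
noisy Gaussian observation of the current state and differentiates one
functional with respect to the noise variance. It requires no stochastic
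calculus, no tail bounds on the rejection probability, and no classification
of sets by their mass.
\end{abstract}

\section{Introduction}

The Metropolis-adjusted Langevin algorithm (MALA) is a widely used Markov
chain Monte Carlo method for a density $\pi\propto e^{-U}$ on $\R^d$. From the
state~$x$ it draws a candidate
\[
Y\sim N_d\bigl(x-h\nabla U(x),\,2hI_d\bigr),
\]
which is kept or discarded according to the Metropolis--Hastings rule. Suppose
that $U$ is $m$-strongly convex and $\nabla U$ is $L$-Lipschitz, and write
$\kappa=L/m$. Ignoring logarithms, a step size near $1/(L\sqrt d)$ makes the
lazy chain mix from a warm start in $O(\kappa\sqrt d)$ iterations
\citep{ChewiEtAl2021,WuSchmidlerChen2022,ChenGatmiry2023}. Such a step size
does not guarantee a comparable spectral gap, because some targets have small
regions in which nearly all candidates are discarded
\citep{ChewiEtAl2021,LeeShenTian2021}.

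\citet[Theorem~2.1]{Qin2026} showed that drawing $h$ uniformly from $(0,H)$ in
every iteration overcomes this obstacle. For a suitable~$H$, the resulting gap
is at least a constant multiple of
$[\kappa\sqrt{d(1+\log d+\log\kappa)}]^{-1}$. That proof first bounds all
moments of the rejection probability, using the Langevin diffusion, Girsanov's
theorem, and martingale inequalities. Close coupling outside an exceptional
region and the Gaussian isoperimetric profile then bound the flow out of a
set~$S$. The exceptional region has to be much smaller than~$S$. The order of
the moment and the step size must therefore be matched to $\pi(S)$ along a
geometric sequence, and the resulting estimates summed.

We give a proof in which no exceptional region occurs. Let $X\sim\pi$, let
$W_h$ be $X$ plus independent $N_d(0,hI_d)$ noise, and let
$u_h(w)=\mathbb P(X\in S\mid W_h=w)$. Call the set where
$1/4\leq u_h\leq3/4$ the \emph{boundary layer} of $S$ at scale~$h$. The
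argument rests on three observations.
\begin{enumerate}
\item Let $h$ be at most a small multiple of $1/(L\sqrt d)$. Given $W_h=w$,
the state and the candidate are close in total variation to an independent and
identically distributed pair, \emph{for every}~$w$. In the boundary layer, a
small constant error is harmless. Hence the flow out of $S$ is at least a
constant times the mass of the layer, however small $\pi(S)$ is.
\item Let $h$ be at most a small multiple of $1/(Ld)$. Then either the flow
out of $S$ is comparable to $\pi(S)$, or $u_h(W_h)$ is close to $\1_S(X)$.
\item As $h$ grows, $u_h(W_h)$ moves from $\1_S(X)$ to the constant $\pi(S)$.
The heat equation shows that it cannot do so unless the boundary layers carry
mass.
\end{enumerate}
Together they bound $\pi(S)$ by a weighted integral of the flows over~$h$,
with one weight function for all~$S$. The usual proof of Cheeger's inequality
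turns this into a spectral gap. The external inputs are the smoothness
inequalities for convex functions and the $L^1$ and $L^2$ Poincar\'e
inequalities for strongly log-concave laws.

\subsection*{Relation to existing work}

The closest work is \citet{Qin2026}, and we know of no other proof of its main
theorem. That article also reports a formal development in which the rejection
moments are bounded by discrete-time approximation; here those moments are not
needed. We owe to Qin the idea of combining flows at several step sizes, as
well as two short calculations, both of which are proved again below. One is
the weighted Cheeger inequality in Lemma~\ref{lem:aggregation}. It is an
integral version of \citet[Lemma~3.5]{Qin2026}, which in turn descends from
\citet{LawlerSokal1988} and \citet{ChenWang2000}. The other is the small-step
acceptance bound \eqref{eq:accept}, from \citet[Appendix~B.4]{Qin2026}. In
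addition, the cancellation of the drift in \eqref{eq:jump} is a discrete
counterpart of the forward--backward argument of \citet{LyonsZheng1988}, which
Qin applies to the diffusion.

The pair $(X,W_h)$ underlies the proximal sampler of
\citet{LeeShenTian2021RGO} and the stochastic localization of
\citet{Eldan2013}. The representation \eqref{eq:proposal} of the MALA proposal
through such an auxiliary variable appears in
\citet{TitsiasPapaspiliopoulos2018}. \Citet{FanYuanChen2023} exploit the fact
that the law of $X$ given $W_h$ is nearly Gaussian at the scale
$1/(L\sqrt d)$. \Citet{ChewiEtAl2021} control Metropolis rejections by
comparing the proposal with a reversible kernel; we make a comparison of this
kind conditionally on~$W_h$. For hit-and-run, \citet{ChenEldan2022} bound the
flow below by an average of flows under localized measures, and
\eqref{eq:superadditive} follows the same principle. The derivative formula
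\eqref{eq:derivative} is the identity for $\phi$-divergences along
simultaneous heat flows used by \citet{ChenChewiSalimWibisono2022}. We apply
it to a function whose curvature is confined to $[1/4,3/4]$, so that the
derivative involves only the boundary layer.

\subsection*{Organization}
Section~\ref{sec:main} fixes notation and states the theorem.
Section~\ref{sec:ingredients} states four estimates, and
Section~\ref{sec:main-proof} deduces the theorem from them. Each estimate is
proved in its own short appendix.

\subsection*{Generative AI disclosure}
This article was written by an AI model. Its proofs have not been formally
verified.

\section{Setup and Main Results}\label{sec:main}

Let $d\geq1$ and $0<m\leq L<\infty$, and set $\kappa=L/m$. The standing
assumption is that $U\in C^1(\R^d)$, that $U(x)-m\norm{x}^2/2$ is convex, and
that $\nabla U$ is $L$-Lipschitz. The symbol $\pi$ denotes both the
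probability density proportional to $e^{-U}$ and the corresponding measure; we
treat other densities in the same way. Let $\varphi_h$ be the density of
$N_d(0,hI_d)$, and put
\[
q_h(x,y)=\varphi_{2h}\bigl(y-x+h\nabla U(x)\bigr),
\qquad
\alpha_h(x,y)=\min\left\{1,\frac{\pi(y)q_h(y,x)}{\pi(x)q_h(x,y)}\right\}.
\]
The MALA kernel $P_h$ draws $y$ from $q_h(x,\cdot)$, moves there with
probability $\alpha_h(x,y)$, and otherwise stays at~$x$. In stationarity, the
accepted moves have the symmetric density
\begin{equation}\label{eq:omega}
\omega_h(x,y)=\pi(x)q_h(x,y)\alpha_h(x,y)
=\min\{\pi(x)q_h(x,y),\,\pi(y)q_h(y,x)\}.
\end{equation}
Hence $P_h$ and the randomized-step kernel
$\overline P_H=H^{-1}\int_0^HP_h\,\df h$ are $\pi$-reversible. The Dirichlet
form and the right spectral gap of a $\pi$-reversible kernel $P$ are
\[
\cE_P(f,f)=\frac12\iint[f(x)-f(y)]^2\,\pi(\df x)P(x,\df y),
\qquad
\Gap(P)=\inf_{\substack{f\in L^2(\pi)\\ \Var_\pi(f)>0}}
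\frac{\cE_P(f,f)}{\Var_\pi(f)}.
\]

\begin{theorem}\label{thm:main}
Let $c_0=2^{-30}$. For all $H\in(0,\infty)$,
\begin{equation}\label{eq:main}
\Gap(\overline P_H)\geq c_0\frac mH\min\left\{H,\frac1{L\sqrt d}\right\}^2.
\end{equation}
In particular, with $p_\star=1+\log d+\log\kappa$,
\begin{equation}\label{eq:qin}
\Gap(\overline P_H)\geq c_0\frac mH
\min\left\{H,\frac1L\max\left\{\frac1{\sqrt{p_\star(d+p_\star)}},
\frac1d\right\}\right\}^2.
\end{equation}
Moreover, $\Gap\bigl((I+\overline P_H)/2\bigr)=\Gap(\overline P_H)/2$.
\end{theorem}

The last two assertions make up Theorem~2.1 of \citet{Qin2026}. Substitution
in \eqref{eq:main} gives the following.

\begin{corollary}\label{cor:sqrt-d}
If $H=c/(L\sqrt d)$ with $c>0$, then
$\Gap(\overline P_H)\geq c_0\min\{c,c^{-1}\}/(\kappa\sqrt d)$.
\end{corollary}

\begin{remark}
For $H\leq1/(L\sqrt d)$, the bound \eqref{eq:main} reads $c_0mH$, and only its
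constant can be improved. Indeed, take $U(x)=m\norm{x}^2/2$ and $f(x)=x_1$.
Counting every candidate as accepted gives
$\cE_{P_h}(f,f)/\Var_\pi(f)\leq mh+(mh)^2/2$, so
$\Gap(\overline P_H)\leq mH$.
\end{remark}

\section{Ingredients of the Proof of Theorem~\ref{thm:main}}
\label{sec:ingredients}

We use two classical facts. The first concerns
$D(y,x)=U(y)-U(x)-\ip{\nabla U(x)}{y-x}$. As $U$ is convex and $\nabla U$ is
$L$-Lipschitz, \citet[Theorem~2.1.5]{Nesterov2004} gives
\begin{equation}\label{eq:bregman}
\frac1{2L}\norm{\nabla U(y)-\nabla U(x)}^2\leq D(y,x)\leq\frac L2\norm{y-x}^2,
\qquad x,y\in\R^d.
\end{equation}
For the second, let the law of $Y$ be $\lambda$-strongly log-concave, meaning
that its negative log-density is $\lambda$-strongly convex on $\R^d$. Then
every Lipschitz function $g\in C^1(\R^d)$ satisfies
\begin{align}
\E\abs{g(Y)-\E g(Y)}&\leq2\lambda^{-1/2}\,\E\norm{\nabla g(Y)},
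\label{eq:L1}\\
\Var g(Y)&\leq\lambda^{-1}\,\E\norm{\nabla g(Y)}^2.\label{eq:L2}
\end{align}
For a standard Gaussian vector and any Lipschitz~$g$, these are the inequality
of \citet[Theorem~2.2]{Pisier1986}, with its constant rounded up, and the
Gaussian Poincar\'e inequality. The general case follows by the chain rule,
because the law of $Y$ is the image of $N_d(0,I_d)$ under a
$\lambda^{-1/2}$-Lipschitz map \citep{Caffarelli2000}. This contraction
theorem does not require second derivatives of the potential; see also
\citet{KimMilman2012}.

\subsection{Gaussian conditioning}

Let $X\sim\pi$ and $Z\sim N_d(0,I_d)$ be independent, and let
$W_h=X+\sqrt h\,Z$ for $h>0$. The density of $W_h$ and the conditional density
of $X$ given $W_h=w$ are
\[
\rho_h=\pi*\varphi_h,
\qquad
\pi_{h,w}(x)=\frac{\pi(x)\varphi_h(w-x)}{\rho_h(w)}.
\]
Each $\pi_{h,w}$ is $h^{-1}$-strongly log-concave. Applying \eqref{eq:L2} to
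linear functions gives
\begin{equation}\label{eq:cov}
\Cov(\pi_{h,w})\preceq hI_d.
\end{equation}

Let $\gamma_{h,w}(x,y)=\varphi_h\bigl(y-w+h\nabla U(x)\bigr)$, a Gaussian
density in~$y$. Since $\varphi_h*\varphi_h=\varphi_{2h}$,
\begin{equation}\label{eq:proposal}
\pi(x)q_h(x,y)=\int\pi_{h,w}(x)\,\gamma_{h,w}(x,y)\,\rho_h(w)\,\df w.
\end{equation}
Expanding the squares shows that $\pi_{h,w}(y)/\gamma_{h,w}(x,y)$ is
proportional, as a function of~$y$, to $\exp\{-U(y)+\ip{\nabla U(x)}{y}\}$.
Therefore
\begin{equation}\label{eq:ratio}
\frac{\pi_{h,w}(y)}{\gamma_{h,w}(x,y)}=\frac{e^{-D(y,x)}}{c_{h,w}(x)},
\qquad
c_{h,w}(x)=\int e^{-D(y,x)}\gamma_{h,w}(x,y)\,\df y\in(0,1].
\end{equation}

For a measurable $S\subseteq\R^d$, write $u_h(w)=\pi_{h,w}(S)$, so that
$\E u_h(W_h)=\pi(S)$. The mass of the boundary layer and the mean conditional
variance of $\1_S(X)$ are
\[
B_h(S)=\mathbb P\left(\frac14\leq u_h(W_h)\leq\frac34\right),
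\qquad
V_h(S)=\E\bigl[u_h(W_h)\{1-u_h(W_h)\}\bigr].
\]

\subsection{One-step flow}

The stationary flow of $P_h$ out of $S$ is
\[
\cJ_h(S)=\int_SP_h(x,S^c)\,\pi(\df x)
=\iint_{S\times S^c}\omega_h(x,y)\,\df x\,\df y.
\]
It controls $B_h(S)$ up to the scale $1/(L\sqrt d)$. At the scale $1/(Ld)$ it
also controls $V_h(S)$, up to a fraction of $\pi(S)$. The proofs are in
Appendices~\ref{app:layer} and~\ref{app:small}.

\begin{proposition}\label{prop:layer}
If $0<h\leq1/(40L\sqrt d)$, then $B_h(S)\leq8\cJ_h(S)$ for every
measurable~$S$.
\end{proposition}

\begin{proposition}\label{prop:small}
If $0<h\leq1/L$, then $V_h(S)\leq\cJ_h(S)+5Lhd\,\pi(S)$ for every
measurable~$S$.
\end{proposition}

\subsection{Isoperimetric inequality across scales}

The next estimate is a property of $\pi$ and does not involve MALA. It is
proved in Appendix~\ref{app:heat}.

\begin{proposition}\label{prop:heat}
If $0<a\leq b\leq1/m$, then every measurable $S$ satisfies
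\[
\pi(S)\pi(S^c)\leq2V_a(S)+\int_a^bB_h(S)\,\frac{\df h}h
+\frac{8B_b(S)}{\sqrt{mb}}.
\]
\end{proposition}

\subsection{Aggregation of one-step flows}

The last ingredient is Cheeger's inequality with a weight on the step size;
compare \citet[Lemma~3.5]{Qin2026}. Appendix~\ref{app:aggregation} contains
the proof.

\begin{lemma}\label{lem:aggregation}
Let $\beta\in L^2(0,H)$ be nonnegative, and suppose that
$\pi(S)\leq\int_0^H\beta(h)\cJ_h(S)\,\df h$ whenever $\pi(S)\leq1/2$. Then
\[
\Gap(\overline P_H)\geq\frac1{2H\norm{\beta}_{L^2(0,H)}^2}.
\]
\end{lemma}

\section{Proof of the Main Theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
\tau=\min\left\{H,\frac1{40Ld}\right\},
\qquad
T=\min\left\{H,\frac1{40L\sqrt d}\right\}.
\]
Then $\tau\leq T\leq1/m$. Also $mT^2\leq T\leq H$ and $mT^2\leq1/(1600Ld)$, so
$mT^2\leq\tau$.

Let $\pi(S)\leq1/2$ and $\theta\in[1/2,1]$, and apply
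Proposition~\ref{prop:heat} with $a=\theta\tau$ and $b=\theta T$. The left
side is at least $\pi(S)/2$. On the right side,
$V_a(S)\leq\cJ_a(S)+\pi(S)/8$ by Proposition~\ref{prop:small}, and
$B_h(S)\leq8\cJ_h(S)$ for all $h\leq T$ by Proposition~\ref{prop:layer}.
Subtracting $\pi(S)/4$ and multiplying by four, we get
\[
\pi(S)\leq8\cJ_{\theta\tau}(S)+32\int_{\tau/2}^T\cJ_h(S)\,\frac{\df h}h
+\frac{256\,\cJ_{\theta T}(S)}{\sqrt{m\theta T}}.
\]
Average over $\theta$ uniform on $[1/2,1]$. The first term becomes
$(16/\tau)\int_{\tau/2}^\tau\cJ_h(S)\,\df h$, and $16/\tau\leq16/h$ on this
range. Thus the hypothesis of Lemma~\ref{lem:aggregation} holds with
\[
\beta(h)=\frac{48}h\,\1_{[\tau/2,T]}(h)
+\frac{512}{T\sqrt{mh}}\,\1_{[T/2,T]}(h).
\]
By the triangle inequality and $\tau\geq mT^2$,
\[
\norm{\beta}_{L^2(0,H)}
\leq48\sqrt{\frac2\tau}+\frac{512\sqrt{\log2}}{T\sqrt m}
\leq\frac{68+427}{T\sqrt m}\leq\frac{2^9}{T\sqrt m}.
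\]
Hence $\Gap(\overline P_H)\geq2^{-19}mT^2/H$. Since $40^2\leq2^{11}$, this
proves \eqref{eq:main}.

As $p_\star\geq1$ and $d\geq1$, both entries of the maximum in \eqref{eq:qin}
are at most $1/\sqrt d$, so \eqref{eq:qin} follows. The last assertion holds
because $\cE_{(I+P)/2}=\cE_P/2$.
\end{proof}

\bigskip
\noindent{\LARGE\bf Appendices}

\appendix

\section{Proof of Proposition~\ref{prop:layer}}\label{app:layer}

\begin{proof}
For $w\in\R^d$, consider the two probability densities
\[
\mu_w(x,y)=\pi_{h,w}(x)\gamma_{h,w}(x,y),
\qquad
\nu_w(x,y)=\pi_{h,w}(x)\pi_{h,w}(y)
\]
on $\R^d\times\R^d$. We first show that they are close, uniformly in~$w$.

Fix $w$ and $x$, and let $g(y)$ be the ratio in \eqref{eq:ratio}. It has mean
one under $\gamma_{h,w}(x,\cdot)$, and
$\nabla g(y)=-g(y)[\nabla U(y)-\nabla U(x)]$. By \eqref{eq:bregman}, the norm
of this gradient is at most a constant times $\sqrt{D}e^{-D}$, so $g$ is
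Lipschitz. Applying \eqref{eq:L1} to the Gaussian law $\gamma_{h,w}(x,\cdot)$,
with $\lambda=1/h$, gives
\[
\int\abs{\pi_{h,w}(y)-\gamma_{h,w}(x,y)}\,\df y
\leq2L\sqrt h\int\norm{y-x}\,\pi_{h,w}(y)\,\df y.
\]
Integrate against $\pi_{h,w}(x)\,\df x$. By \eqref{eq:cov},
$\iint\norm{y-x}^2\nu_w\leq2hd$, so Cauchy--Schwarz yields
\begin{equation}\label{eq:TV}
\iint(\nu_w-\mu_w)_+=\frac12\iint\abs{\nu_w-\mu_w}
\leq Lh\sqrt{2d}\leq\frac1{16}.
\end{equation}

Because $\nu_w$ is symmetric,
\[
\min\{\mu_w(x,y),\mu_w(y,x)\}
\geq\nu_w(x,y)-(\nu_w-\mu_w)_+(x,y)-(\nu_w-\mu_w)_+(y,x).
\]
Integrate this over $S\times S^c$. The two error terms become integrals of
$(\nu_w-\mu_w)_+$ over the disjoint sets $S\times S^c$ and $S^c\times S$. By
\eqref{eq:TV},
\[
j(w):=\iint_{S\times S^c}\min\{\mu_w(x,y),\mu_w(y,x)\}\,\df x\,\df y
\geq u_h(w)[1-u_h(w)]-\frac1{16}.
\]
So $j\geq3/16-1/16=1/8$ in the boundary layer, while $j\geq0$ everywhere.
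Finally, the minimum of two integrals is at least the integral of the minimum.
Hence \eqref{eq:omega} and \eqref{eq:proposal} give
\begin{equation}\label{eq:superadditive}
\cJ_h(S)\geq\int j(w)\rho_h(w)\,\df w\geq\frac18B_h(S),
\end{equation}
as claimed.
\end{proof}

\section{Proof of Proposition~\ref{prop:small}}\label{app:small}

\begin{proof}
Write $s=\pi(S)$, $\xi(x,y)=y-x+h\nabla U(x)$, and
$\delta=\nabla U(y)-\nabla U(x)$. Note that
$\int\norm{\xi(x,y)}^2q_h(x,y)\,\df y=2hd$ for every~$x$.

\smallskip
\noindent\emph{Step 1: the mass of the accepted moves within $S$.}
We have
\[
\norm{\xi(y,x)}^2=\norm{\xi(x,y)+h\delta}^2+4h\ip{\nabla U(y)}{x-y}.
\]
Abbreviate $\xi=\xi(x,y)$. By this identity, \eqref{eq:bregman}, and
$h\leq1/L$,
\begin{align*}
\log\frac{\pi(y)q_h(y,x)}{\pi(x)q_h(x,y)}
&=D(x,y)-\frac12\ip{\xi}{\delta}-\frac h4\norm{\delta}^2\\
&\geq\frac{\norm{\delta}^2}{4L}-\frac12\norm{\xi}\norm{\delta}
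\geq-\frac L4\norm{\xi}^2.
\end{align*}
Thus $\alpha_h(x,y)\geq1-L\norm{\xi}^2/4$, and
\begin{equation}\label{eq:accept}
\int\alpha_h(x,y)q_h(x,y)\,\df y\geq1-\frac{Lhd}2,\qquad x\in\R^d.
\end{equation}
Integrating against $\pi$ over $S$ and removing the moves that end in $S^c$,
we obtain
\begin{equation}\label{eq:inside}
\iint_{S\times S}\omega_h\geq s-\frac{Lhd}2\,s-\cJ_h(S).
\end{equation}

\smallskip
\noindent\emph{Step 2: the length of these moves.}
Since $\xi(x,y)-\xi(y,x)=2(y-x)-h\delta$ and $h\norm{\delta}\leq\norm{y-x}$,
we have $\norm{y-x}\leq\norm{\xi(x,y)}+\norm{\xi(y,x)}$. The density
$\omega_h$ is symmetric and is bounded by $\pi(x)q_h(x,y)$, so
\begin{equation}\label{eq:jump}
\iint_{S\times S}\norm{y-x}^2\omega_h
\leq4\iint_{S\times S}\norm{\xi(x,y)}^2\omega_h\leq8hd\,s.
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison.}
By \eqref{eq:ratio}, $\pi_{h,w}(y)\geq e^{-D(y,x)}\gamma_{h,w}(x,y)$. Together
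with \eqref{eq:proposal} and \eqref{eq:bregman}, this gives
\[
\int\pi_{h,w}(x)\pi_{h,w}(y)\rho_h(w)\,\df w
\geq e^{-D(y,x)}\pi(x)q_h(x,y)
\geq\left(1-\frac L2\norm{y-x}^2\right)\omega_h(x,y).
\]
The integral of the left side over $S\times S$ is
$\E[u_h(W_h)^2]=s-V_h(S)$. By \eqref{eq:inside} and \eqref{eq:jump}, that of
the right side is at least $s-\cJ_h(S)-\frac92Lhd\,s$. The proposition
follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:heat}}\label{app:heat}

\begin{proof}
Define a concave function $\Psi\in C^2[0,1]$ by
\[
\Psi(0)=\Psi(1)=0,\qquad
\Psi''(u)=-\bigl(8-32\abs{u-1/2}\bigr)_+.
\]
The function $-\Psi''$ is symmetric about $1/2$, is supported on $[1/4,3/4]$,
and has integral~$2$. So $\Psi(u)=\min\{u,1-u\}$ outside $(1/4,3/4)$, and
concavity gives $1/4\leq\Psi(u)\leq\min\{u,1-u\}$ inside. Consequently,
\begin{equation}\label{eq:Psi}
u(1-u)\leq\Psi(u)\leq2u(1-u),
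\qquad
0\leq-\Psi''\leq8\cdot\1_{[1/4,3/4]}.
\end{equation}
Write $s=\pi(S)$ and $A(h)=\E\Psi(u_h(W_h))$. By \eqref{eq:Psi},
\begin{equation}\label{eq:split}
s(1-s)\leq\Psi(s)\leq2V_a(S)+[A(b)-A(a)]+[\Psi(s)-A(b)].
\end{equation}
We bound the two brackets in turn. Differentiation under the integral sign
gives $\nabla u_h(w)=h^{-1}\Cov\bigl(\1_S(X),X\mid W_h=w\bigr)$. Taking the
inner product with a unit vector, and using Cauchy--Schwarz and
\eqref{eq:cov}, we find that
\begin{equation}\label{eq:gradient}
\norm{\nabla u_h(w)}\leq\frac1{2\sqrt h},\qquad w\in\R^d.
\end{equation}

\smallskip
\noindent\emph{Step 1: the scales between $a$ and $b$.}
Let $\sigma_h=(\pi\1_S)*\varphi_h$, so that $u_h=\sigma_h/\rho_h$, and let
$F_h=\rho_h\Psi(u_h)$, so that $A(h)=\int F_h$. Dropping the subscript, we
have
\[
\partial F=[\Psi(u)-u\Psi'(u)]\,\partial\rho+\Psi'(u)\,\partial\sigma
\]
for any first-order partial derivative $\partial$ in $h$ or~$w$. Since
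$\nabla\sigma-u\nabla\rho=\rho\nabla u$, a second differentiation gives
\[
\Delta F=[\Psi(u)-u\Psi'(u)]\,\Delta\rho+\Psi'(u)\,\Delta\sigma
+\rho\,\Psi''(u)\norm{\nabla u}^2.
\]
Both $\rho$ and $\sigma$ solve the heat equation $\partial_h=\Delta/2$. Hence
\[
\partial_hF=\frac12\Delta F-\frac12\rho\,\Psi''(u)\norm{\nabla u}^2.
\]
The derivatives of $\rho$ and $\sigma$ are convolutions of integrable
functions with derivatives of $\varphi_h$. In view of \eqref{eq:gradient}, it
follows that $\partial_hF$, $\nabla F$, and $\Delta F$ are bounded in
$L^1(\df w)$, uniformly for $h\in[a,b]$. In particular $\int\Delta F=0$, and
Fubini's theorem gives
\begin{equation}\label{eq:derivative}
A(b)-A(a)=-\frac12\int_a^b\!\!\int\Psi''(u_h)\norm{\nabla u_h}^2\rho_h
\,\df w\,\df h
\leq\int_a^bB_h(S)\,\frac{\df h}h,
\end{equation}
where the inequality uses \eqref{eq:Psi} and \eqref{eq:gradient}.

\smallskip
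\noindent\emph{Step 2: the scales beyond $b$.}
Write $W=W_b$ and $g=\Psi'\circ u_b$. Then $g\in C^1(\R^d)$, and
\eqref{eq:Psi} and \eqref{eq:gradient} give
$\norm{\nabla g}\leq4b^{-1/2}\1_{\{1/4\leq u_b\leq3/4\}}$. By concavity,
$\Psi(s)-\Psi(u_b)\leq g\cdot(s-u_b)$. Since $\E u_b(W)=s$,
\[
\Psi(s)-A(b)
\leq\E\left[\{g(W)-\E g(W)\}\left\{\frac12-u_b(W)\right\}\right]
\leq\frac12\E\abs{g(W)-\E g(W)}.
\]
Let $\bar g(x)=\E g(x+\sqrt b\,Z)$, and note that
$\E\norm{\nabla\bar g(X)}\leq\E\norm{\nabla g(W)}$. Apply \eqref{eq:L1} to $g$
under $N_d(X,bI_d)$, conditionally on~$X$, and to $\bar g$ under~$\pi$. As
$b\leq1/m$, this gives
\begin{align*}
\E\abs{g(W)-\E g(W)}
&\leq\E\abs{g(W)-\bar g(X)}+\E\abs{\bar g(X)-\E\bar g(X)}\\
&\leq2\left(\sqrt b+\frac1{\sqrt m}\right)\E\norm{\nabla g(W)}
\leq\frac{16B_b(S)}{\sqrt{mb}}.
\end{align*}
Thus $\Psi(s)-A(b)\leq8B_b(S)/\sqrt{mb}$. Inserting this and
\eqref{eq:derivative} in \eqref{eq:split} finishes the proof.
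\end{proof}

\section{Proof of Lemma~\ref{lem:aggregation}}\label{app:aggregation}

\begin{proof}
First take $g\in L^2(\pi)$ with $g\geq0$ and $\pi(g>0)\leq1/2$. By
reversibility, Tonelli's theorem, and Cauchy--Schwarz,
\[
\int_0^\infty\cJ_h(\{g^2>t\})\,\df t
=\frac12\iint\abs{g(x)^2-g(y)^2}\,\pi(\df x)P_h(x,\df y)
\leq\norm{g}_{L^2(\pi)}\sqrt{2\cE_{P_h}(g,g)}.
\]
Here we factored the difference of squares and used
$\iint[g(x)+g(y)]^2\pi(\df x)P_h(x,\df y)\leq4\norm{g}_{L^2(\pi)}^2$. Apply
the hypothesis to the sets $\{g^2>t\}$, integrate over $t>0$, and use
Cauchy--Schwarz in~$h$:
\begin{align*}
\norm{g}_{L^2(\pi)}^2
&\leq\norm{g}_{L^2(\pi)}\int_0^H\beta(h)\sqrt{2\cE_{P_h}(g,g)}\,\df h\\
&\leq\norm{g}_{L^2(\pi)}\norm{\beta}_{L^2(0,H)}
\sqrt{2H\cE_{\overline P_H}(g,g)}.
\end{align*}
Thus $\norm{g}_{L^2(\pi)}^2\leq C\cE_{\overline P_H}(g,g)$, where
$C=2H\norm{\beta}_{L^2(0,H)}^2$.

Now let $f\in L^2(\pi)$ have median~$c$. The bound just proved applies to
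$g_+=(f-c)_+$ and $g_-=(c-f)_+$. Since
$\abs{f(x)-f(y)}=\abs{g_+(x)-g_+(y)}+\abs{g_-(x)-g_-(y)}$,
\begin{align*}
\Var_\pi(f)&\leq\norm{g_+}_{L^2(\pi)}^2+\norm{g_-}_{L^2(\pi)}^2\\
&\leq C\bigl[\cE_{\overline P_H}(g_+,g_+)+\cE_{\overline P_H}(g_-,g_-)\bigr]
\leq C\cE_{\overline P_H}(f,f).
\end{align*}
Hence $\Gap(\overline P_H)\geq1/C$.
\end{proof}

\end{document}
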